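\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\step}{step}

\title{Near-Linear Reachability Oracles for\\ Directed Transmission Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in the plane, where each point $p$ comes with a radius
$r_p>0$. Their \emph{transmission graph} has an edge from $p$ to $q$ whenever
$|pq|\le r_p$. A \emph{reachability oracle} reports whether one query vertex has
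a directed path to another. We write $S(n)$ for its space and $Q(n)$ for its
query time.

We show that every transmission graph has a reachability oracle with
$S(n)=O(n\log^5 n)$ and $Q(n)=\log^{O(1)}n$. No assumption on the radii is
needed. Previously, the best space bound with sublinear query time was
$O(n^{3/2})$, even if all radii are within a factor of two. We also give an
oracle with $Q(n)=O(1)$ and $S(n)=O(n^{4/3+\eps})$, for any fixed $\eps>0$. This
improves the recent bound $O(n^{3/2+\eps})$ of An, Kadria, Mulzer, and Roditty.
\end{abstract}

\section{Introduction}

A \emph{reachability oracle} for a directed graph is a data structure that
decides, given vertices $s$ and $t$, whether there is a path from $s$ to $t$.
One can tabulate all answers, or one can search the graph anew for each query.
For general graphs, little is known between these extremes. For planar graphs,
in contrast, Thorup~\cite{Tho} achieved constant query time with $O(n\log n)$
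space, and Holm, Rotenberg, and Thorup~\cite{HRT} reduced the space to $O(n)$.

\emph{Transmission graphs} describe wireless networks whose stations have
different ranges. The vertices form a set $P\subset\R^2$ of $n$ points, each
$p\in P$ has a radius $r_p>0$, and $p$ has an edge to every other vertex $q$ with
$|pq|\le r_p$. Kaplan, Mulzer, Roditty, and Seiferth~\cite{KMRS} gave the first
oracles for these graphs. Their bounds depend on the ratio $\Psi$ of the largest
to the smallest radius. For $\Psi<\sqrt3$, they replace the graph by a planar one
and obtain linear space and constant query time. For larger $\Psi$, they need
space $O(\Psi^3n^{3/2})$ and query time $O(\Psi^3\sqrt n)$, or space $n^{5/3}$
and query time $n^{2/3}$ up to factors logarithmic in $n$ and $\Psi$.

An and Oh~\cite{AO} removed the dependence on $\Psi$, and de Berg~\cite{dB}
improved their bounds to space $O(n^{3/2})$ and query time $O(\sqrt n)$. Very
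recently, An, Kadria, Mulzer, and Roditty~\cite{AKMR} achieved constant query
time with space $O(n^{3/2+\eps})$. They also proved that for every
$\Psi>\sqrt3$, there are transmission graphs whose reachability relation is not
represented by any planar graph. Thus, planarization cannot lead to near-linear
space in general.

\paragraph*{Our Results.}
In Section~\ref{sec:main}, we show that transmission graphs nevertheless match
planar graphs up to polylogarithmic factors: for arbitrary radii, there is an
oracle with space $O(n\log^5n)$ and query time $\log^{O(1)}n$.

The plan comes from exact distance oracles for planar graphs, which move through
a hierarchy of separators by point location in Voronoi
diagrams~\cite{GMWW,CGMW}. As in the oracle of Long and Pettie~\cite{LP}, each
step tests on which side of certain paths the target lies, and it leaves a
constant number of candidates. The paths of a transmission graph may cross
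without meeting in a vertex, so we need new point location structures, based on
crossing parities. Moreover, we exploit that reachability has bounded
VC-dimension~\cite{AKMR}. This lets us compress the structures so much that
$O(\log\log n)$ steps suffice.

In Section~\ref{sec:const}, we turn to constant query time. The oracle
of~\cite{AKMR} uses the fact that the sources behave in only $O(m^2)$ different
ways toward a suitable region with $m$ vertices, and the authors ask whether this
exponent can be lowered. We lower it to $3/2$, up to a logarithmic factor. This
reduces the space to $O(n^{4/3+\eps})$.

Both oracles can be built in expected polynomial time. We do not optimize this
time, and we do not match the subquadratic preprocessing of~\cite{dB,AKMR}. The
exponent of the logarithm in our first query bound is a large absolute constant.

Both results extend to \emph{geometric} queries, which ask whether $s$ reaches a
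vertex whose disk contains a given point of the plane. Indeed, de
Berg~\cite[Theorem~10]{dB} reduces such a query to six standard queries, with
$O(n\log n)$ extra space and $O(\log^2n)$ extra time.

\section{Preliminaries and Notation}\label{sec:prelim}

We use the real RAM, where a word holds a real number or $O(\log n)$ bits, and we
assume that $n$ is sufficiently large. Let $G$ be the transmission graph of $P$,
and let $D(p)$ be the closed disk with center $p$ and radius $r_p$. We write
$p\reach q$ if $p$ reaches $q$, which includes the case $p=q$. For a set $X$, we
write $X\reach q$ if some element of $X$ reaches $q$. Every induced subgraph of
$G$ is a transmission graph as well.

The \emph{power} of $z\in\R^2$ with respect to $p$ is $\pow_p(z)=|pz|^2-r_p^2$.
The difference of two power functions is affine. If we enlarge the radii slightly
and then perturb the input, $G$ does not change. Hence, we may assume that no
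three vertices are collinear, that no four power functions agree at a point, and
that no vertex lies on a circle $\partial D(p)$ or on a line
$\{\pow_p=\pow_q\}$. We also add three isolated \emph{dummy} vertices whose
triangle contains all other disks in its interior. They never occur in a query.

\paragraph*{Tools.}
A family of sets \emph{shatters} a set $J$ if every subset of $J$ is the
intersection of $J$ with a member of the family. Its \emph{VC-dimension} is the
largest size of a shattered set. We need four known facts. The objects in the
last three can be found in polynomial time.
\begin{enumerate}[(T1)]
\item If $K_5$ is mapped continuously into the plane, then the images of some two
edges without a common vertex intersect (van Kampen, Hanani, Tutte;
see~\cite{Tut}).
\item For a family of subsets of $X$ with VC-dimension at most $4$ and
$0<\eps<1/2$, there is a set $Y\subseteq X$ of size $O(\eps^{-1}\log\eps^{-1})$
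that meets every member with more than $\eps|X|$ elements~\cite{HW}. It is called
an \emph{$\eps$-net}.
\item A family of $N$ sets with VC-dimension at most $4$ can be ordered so that,
for each element $y$, there are $O(N^{3/4})$ pairs of consecutive sets of which
exactly one contains $y$~\cite{CW,Hau}.
\item A planar graph with $N$ vertices has a tree decomposition with bags of size
$O(\sqrt N)$, by the separator theorem~\cite{LT}. Every clique lies in a bag.
\end{enumerate}

\paragraph*{Crossing Routes.}
A \emph{target} is a pair $\tau=(z,\theta)\in\R^2\times\R$. A vertex $p$
\emph{hits} $\tau$ if $p$ reaches a vertex $u$ with $\pow_u(z)<\theta$. In this
case, a walk from $p$ to $u$, drawn with straight edges and followed by the
segment $uz$, is called a \emph{route} from $p$ to $\tau$. For a vertex $t$, we
have $p\reach t$ if and only if $p$ hits $(t,0)$. For targets of this special
form, the next two lemmas are due to An et al.~\cite{AKMR}.

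\begin{lemma}\label{lem:cross}
If a route from $p$ to $\tau$ intersects a route from $p'$ to $\tau'$, then $p$
hits $\tau'$ or $p'$ hits $\tau$.
\end{lemma}
\begin{proof}
Let $uz$ and $u'z'$ be directed segments of the two routes with a common point.
By symmetry, assume that $\pow_u\le\pow_{u'}$ at this point. Then the same
inequality holds at $u'$ or at $z'$. If it holds at a vertex of the second walk,
then $\pow_u$ is negative there, so $u$ reaches this vertex. Otherwise,
$\tau'=(z',\theta')$ and $\pow_u(z')\le\pow_{u'}(z')<\theta'$. In both cases, $p$
hits $\tau'$.
\end{proof}

\begin{lemma}\label{lem:vc}
The following families have VC-dimension at most $4$: (i) the sets
$\{p\in P\mid p\text{ hits }\tau\}$, over all targets $\tau$; and (ii) the sets
$\{t\in P\mid s\reach t\}$, over all $s\in P$.
\end{lemma}
\begin{proof}
Suppose that five vertices are shattered. For (i), choose for each pair a target
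that is hit by this pair and not by the other three vertices. Join the pair by
two routes to this target. For (ii), join each pair by two paths from a source
that reaches this pair and not the other three vertices. By
Lemma~\ref{lem:cross}, disjoint pairs get disjoint curves, contrary to (T1).
\end{proof}

\paragraph*{Clusters and Chains.}
A vertex $p$ has \emph{level} $i\in\mathbb Z$ if $2^i\le r_p<2^{i+1}$. For each
$i$, fix a square grid whose cells have diameter $2^i$. The vertices of level $i$
in one cell form a \emph{cluster}. As observed in~\cite{KMRS}, they have edges to
each other in both directions. The \emph{body} of a cluster is the union of its
disks. It is connected, and it lies within distance $3\cdot2^i$ of each member.

A \emph{chain} in a directed graph is a set $c$ of vertices with \emph{ranks}
$1,\dots,|c|$ such that each member has an edge to all members of lower rank. Let
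$\hi_c(s)$ be the highest member that $s$ reaches, and let $\lo_c(t)$ be the
lowest member that reaches $t$. Then $s$ reaches $t$ through $c$ if and only if
both exist and $\hi_c(s)$ is not below $\lo_c(t)$. We call this comparison the
\emph{chain test}; see~\cite{Tho,AO}. The following observation is
from~\cite{AO,dB}.

\begin{lemma}\label{lem:chains}
Any set of vertices whose disks have radius at least $\ell$ and meet a fixed
square of side $O(\ell)$ can be partitioned into $O(1)$ chains.
\end{lemma}
\begin{proof}
Each disk contains a disk of radius $\ell$ that meets the square. Thus, $O(1)$
grid points stab all disks. Divide the plane around each such point $z$ into six
cones of angle $\pi/3$. If $p,q$ lie in one cone, $z\in D(p)\cap D(q)$, and
$r_p\ge r_q$, then $|pq|\le\max\{|pz|,|qz|\}\le r_p$. Hence, we can rank by
radius.
\end{proof}

\section{Reachability Oracles with Near-Linear Space}\label{sec:main}

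This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Every transmission graph on $n$ points in the plane has a reachability oracle
with $S(n)=O(n\log^5n)$ and worst-case query time $Q(n)=\log^{O(1)}n$. The
constants do not depend on the radii.
\end{theorem}

The proof has four steps. We first decompose the plane recursively. With this
decomposition, we decide quickly whether a vertex lies inside a closed curve
formed by a few paths. Such tests let us reduce a stored set of sources to $O(1)$
candidates. Finally, we choose the sets to be stored.

We pick one \emph{representative} in each cluster, and we identify the cluster
with it. Let $V$ be the set of representatives. We define a directed graph $H$ on
$V$. If some $p$ in cluster $u$ has an edge to some $q$ in cluster $v\ne u$, then
$H$ has the edge $(u,v)$. We draw it as the polygonal curve $upqv$, for one fixed
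such pair $p,q$. If $u$ and $v$ reach each other but only the edge $(u,v)$ arises
in this way, we also add $(v,u)$, drawn along the same curve.

Reachability between representatives is the same in $H$ and in $G$, so it is
enough to answer queries with $s,t\in V$. The bodies of two adjacent clusters
intersect, and their union contains the drawing of the edge. Furthermore, every
point in the drawing of a path from $u$ to $v$ in $H$ lies on some walk from $u$
to $v$ in $G$.

\subsection{Decomposing the Plane}

We start with a variant of the square separators of~\cite{SW,dBBKMZ}. A square
\emph{cuts} a cluster if its boundary meets the body.

\begin{lemma}\label{lem:square}
Let $W$ be a finite set of more than ten points, and let $S\subseteq V$. There is
an axis-parallel square whose supporting lines avoid $W\cup P$, with at least
$|W|/10$ points of $W$ inside and at least $|W|/10$ outside. The clusters that it
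cuts can be classified as \emph{small} or \emph{large} such that
\begin{enumerate}[(i)]
\item the small ones have $O(\log n)$ different levels, and $O(\sqrt{|S|})$ of
them lie in $S$; and
\item the large ones form $O(1)$ chains in $H$, and there are $O(1)$ of them on
each level.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a smallest closed axis-parallel square with at least $|W|/10$ points of $W$.
Let $o$ be its center and $2\ell>0$ its side. Our square has center $o$, and its
side is uniformly random in $(2\ell,4\ell)$. Almost surely, its supporting lines
avoid $W\cup P$. It is covered by nine squares of side less than $2\ell$, so it
contains fewer than $9|W|/10$ points of $W$.

Call a cluster of level $i$ small if $2^i\le\ell$. It is cut with probability at
most $6\cdot2^i/\ell$. Thus, with probability at least $3/4$, no cluster with
$2^i<\ell/(24n)$ is cut. In expectation, at most $6\sqrt{|S|}$ clusters of $S$
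with $2^i\le\ell/\sqrt{|S|}$ are cut. On each remaining small level, only
$O((\ell/2^i)^2)$ clusters are close enough to $o$, so $O(\ell/2^i)$ are cut in
expectation. These terms sum to $O(\sqrt{|S|})$. By Markov's inequality, (i)
holds with probability at least $1/4$.

A large cut cluster of level $i$ lies within distance $O(2^i)$ of $o$, so there
are $O(1)$ of them. To get the chains, pick in each large cut cluster a disk that
meets the square, and apply Lemma~\ref{lem:chains}.
\end{proof}

We build a binary tree $T$. Each node $w$ has an open \emph{region} $R_w$, which
need not be connected. The region of the root is $\R^2$. Let $n_w=|V\cap R_w|$,
and let $A_w$ be the set of clusters whose body lies in $R_w$. To \emph{split}
$w$, we choose a square by Lemma~\ref{lem:square}. The two children get the parts
of $R_w$ strictly inside and strictly outside the square. The small cut clusters
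of $A_w$ become \emph{portals}, and the large ones form the $O(1)$ \emph{chains
created at $w$}.

Let $B_w$ be the set of portals that were created at proper ancestors of $w$ and
whose body meets $R_w$. The \emph{chains of $w$} are all chains created at proper
ancestors of $w$, and $C_w$ denotes their union. A cluster leaves the sets $A_w$
when it is cut for the first time. Thus, the chains are pairwise disjoint, and
they contain no portals. Also, every cluster whose body meets $R_w$ lies in
$A_w\cup B_w\cup C_w$. This applies to the neighbors of any cluster in $A_w$,
and so we get the following \emph{separation property}.
\begin{quote}
If one end of a path in $H$ has a body that meets $R_w$, and the other end is not
in $A_w$, then the path contains a vertex of $B_w\cup C_w$.
\end{quote}

We schedule the splits as in Frederickson's divisions~\cite{Fre}. Let
$m_j=n/2^j$, and let $J$ be the largest index with $m_J\ge\log^4n$.

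\begin{lemma}\label{lem:tree}
We can grow $T$ in phases $1,\dots,J$ such that the following holds. Here, $F_j$
is the set of leaves after phase $j$, and $F_0$ consists of the root.
\begin{enumerate}[(i)]
\item Each phase extends every branch by at most $15$ edges.
\item If $w$ is in $F_j$ or below, then $n_w\le m_j$ and $|B_w|=O(\sqrt{m_j})$.
\item For $i\le j$, each node of $F_i$ has $O(m_i/m_j)$ descendants in $F_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a constant to be fixed, and write $m=m_j$. Phase $j$ has two stages.
First, while a leaf $w$ has $n_w>m$, we split it with $W=V\cap R_w$. Second,
while a leaf $w$ has $|B_w|>K\sqrt m$, we split it with a set $W$ of distinct
points of $R_w$, one from the body of each portal in $B_w$. We always take
$S=A_w\cup B_w$.

Assume inductively that (i) holds so far, that $n_w\le2m$, and that
$|B_w|\le2K\sqrt m\le m$. Consider the cut clusters that are in $B_w$ or that
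become portals. Of these, $O(\sqrt m)$ are small. The large ones are in $B_w$.
Each ancestor has created portals on $O(\log n)$ levels, so there are
$O(\log^2n)=O(\sqrt m)$ large ones. Hence, the total is at most $\kappa\sqrt m$,
where $\kappa$ does not depend on $K$. We set $K=200\kappa$.

A split of the first stage multiplies $n_w$ by at most $0.9$. Thus, this stage
has depth at most $7$, and all its nodes have
$|B_w|\le K\sqrt{2m}+7\kappa\sqrt m\le2K\sqrt m$. In the second stage, a child
has at most $0.9|B_w|+\kappa\sqrt m\le0.91|B_w|$ portals, so this stage has depth
at most $8$. This proves (i) and (ii).

For (iii), fix a node of $F_i$, and let $\beta_j$ be the sum of $|B_w|$ over its
descendants in $F_j$. A split in phase $j$ increases this sum by at most
$2\kappa\sqrt m$. Every node produced by the first stage has $n_w\ge m/10$, so
this stage has at most $10m_i/m$ splits. Every node produced by the second stage
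has $|B_w|\ge K\sqrt m/10$, so this stage has at most $10\beta_j/(K\sqrt m)$
splits. Therefore,
\[
 \beta_j\le\beta_{j-1}+20\kappa\, m_i/\sqrt{m_j}+\beta_j/10 .
\]
Since $\beta_i\le K\sqrt{m_i}$ and $10/9<\sqrt2$, we get
$\beta_j=O(m_i/\sqrt{m_j})$. Thus, phase $j$ has $O(m_i/m_j)$ splits, and (iii)
follows by summing a geometric series.
\end{proof}

In particular, $T$ has depth $O(\log n)$ and $O(n/\log^4n)$ nodes, and each node
has $O(\log n)$ chains. The sum of $n_w+|B_w|^2$ is $O(n\log n)$ over all nodes,
and it is $O(n)$ over the leaves.

\subsection{Testing the Side of a Fence}

We would like to tabulate paths by their first and last vertex in a region. There
are few portals, but a chain can be very long. Therefore, we select paths that
enter chains as high as possible and leave them as low as possible.

Order the chains by increasing depth of the node that created them. Each edge
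$(u,v)$ of $H$ gets a weight vector with one coordinate per chain, in this order.
The coordinate of a chain $c$ is $\operatorname{rank}(u)$ if $u\in c$ and
$v\notin c$. It is $|c|+1-\operatorname{rank}(v)$ if $u\notin c$ and $v\in c$,
and it is $0$ otherwise. We append two more coordinates, namely $1$ and a power
of two that is different for each edge. A path is \emph{canonical} if its total
weight is lexicographically smallest among all paths with the same start and end.
Canonical paths are unique, and their subpaths are canonical.

\begin{lemma}\label{lem:canonical}
\begin{enumerate}[(i)]
\item A canonical path has at most two vertices in any chain.
\item Let $c$ be a chain of $w$, and let $v\in A_w\cup B_w$. At most one
canonical path starts in $c$, ends at $v$, and has all inner vertices in $A_w$.
The same holds for paths from $v$ to $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Suppose that the path visits $u\in c$ before $v\in c$. Then $(u,v)$ is an
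edge of $H$: either $u$ has the higher rank, or $(v,u)$ is an edge and $u,v$
reach each other. All chain coordinates of $(u,v)$ are zero, so this edge is the
canonical path from $u$ to $v$. Thus, any two vertices of $c$ on the path are
consecutive.

(ii): Two such paths have different starts $u,u'\in c$, where $u$ has the higher
rank, say. Compare the first path with the path that takes the edge $(u,u')$ and
then follows the second path. A vertex of $A_w\cup B_w$ can only belong to a
chain created at $w$ or below. Hence, both weights are zero in all coordinates
before $c$. In coordinate $c$, they are $\operatorname{rank}(u)$ and
$\operatorname{rank}(u')$. Thus, the first path is not canonical. For paths from
$v$ to $c$, we argue in the same way, appending $(u,u')$ to the path that ends at
$u$.
\end{proof}

A \emph{fence} $\gamma$ is a multiset of $O(1)$ drawn canonical paths and line
segments in which every point occurs an even number of times as an endpoint. For
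a point $z$ not on $\gamma$, let $\omega(\gamma,z)\in\mathbb Z_2$ be the parity
of the number of crossings between $\gamma$ and a generic curve from $z$ to
infinity, counted with multiplicity. This is additive in $\gamma$, and it does
not change when $z$ moves without touching $\gamma$.

\begin{lemma}\label{lem:side}
Any $N$ fences can be stored in $O(n\log^5n+N\log^3n)$ space such that, given one
of these fences $\gamma$ and a vertex $t\in V$, we can compute in $O(\log^3n)$
time a bit that equals $\omega(\gamma,t)$ unless $t$ lies on $\gamma$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of the $O(N)$ canonical paths in the fences. The
\emph{pieces} of a canonical path at a node $w$ are obtained as follows. We
delete the vertices in $C_w$. We then trim each remaining subpath to the part
between its first and its last vertex in $A_w\cup B_w$, and we discard it if it
has no such vertex. By Lemma~\ref{lem:canonical}(i), a path has $O(\log n)$
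pieces at $w$. At the root, its only piece is the path itself.

Let $w'$ be a child of $w$. Since $C_w\subseteq C_{w'}$ and
$A_{w'}\cup B_{w'}\subseteq A_w\cup B_w$, we get the pieces at $w'$ by applying
the procedure to each piece $\varphi$ at $w$. Only $O(1)$ vertices of $\varphi$
lie in $C_{w'}$, so $\varphi$ yields $O(1)$ pieces. An edge of $\varphi$ outside
these pieces is \emph{loose} if it has an endpoint in
$A_{w'}\cup B_{w'}\cup C_{w'}$. This endpoint is in $C_{w'}$ or it is the end of
a piece, so $\varphi$ has $O(1)$ loose edges. The other edges outside the pieces
are drawn outside $R_{w'}$.

\emph{Counting the pieces.} We bound the number of distinct pieces at $w$, over
all paths of $\Pi$. A piece is \emph{special} if it contains an end of its path
and this end lies in $A_w$. A path has at most two special pieces on each depth
of $T$, and at most two at the leaves.

Consider a piece that is not special. If its first vertex is in $A_w$, then this
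vertex has a predecessor on the path. The predecessor lies in
$A_w\cup B_w\cup C_w$ but not in the piece, so it is in a chain of $w$. The same
holds for the successor of a last vertex in $A_w$. Recall that all neighbors of
$A_w$ are in $A_w\cup B_w\cup C_w$. Thus, if the piece avoids $B_w$, it lies in
$A_w$. By Lemma~\ref{lem:canonical}(ii), it is then determined by its last vertex
and the preceding chain, which gives $O(n_w\log n)$ possibilities. Otherwise, let
$v$ be its first vertex in $B_w$. The start of the piece is $v$, or it is
determined by $v$ and the preceding chain. This gives $O(|B_w|\log n)$ possible
starts, and likewise for the end. The start and the end determine the piece.

Hence, $w$ has $O((n_w+|B_w|^2)\log^2n)$ pieces that are not special. In total,
there are $O(n\log^3n+N\log n)$ pieces, and $O(n\log^2n+N)$ of them are at
leaves.

\emph{The data structure.} The supporting lines of the squares at the proper
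ancestors of $w$ divide $R_w$ into $O(\log^2n)$ convex \emph{cells}. Each cell of
a child lies in a cell of its parent. We fix a generic \emph{reference point} in
each cell, where the one for the root is outside the convex hull of all fences.
A vertex $t\in V$ lies in a nested sequence of cells, one for each node on a path
from the root to a leaf. We store this sequence with $t$. Let $\lambda_t$ be the
polygonal curve that visits the reference points of these cells in order and ends
at $t$. By convexity, the part of $\lambda_t$ after the reference point for $w$
lies in $R_w$.

A piece at an inner node stores, for each child, its loose edges and pointers to
its pieces. For each cell of a child, it also stores the parity of its crossings
with the segment that leads from the reference point of the enclosing cell to the
reference point of this cell. This takes $O(\log n)$ words. A piece at a leaf $w$
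stores, for each $t\in V\cap R_w$, the parity of its crossings with the last
segment of $\lambda_t$, or an arbitrary bit if it contains $t$. This takes
$O(\log^4n)$ bits, or $O(\log^3n)$ words. The space bound follows.

\emph{The query.} We need the parity of the crossings between $\gamma$ and
$\lambda_t$. The line segments of $\gamma$ are tested directly. For a path of
$\gamma$, we follow its pieces from the root to the leaf of $t$. At each node, we
add the stored bits of the current pieces for the next segment of $\lambda_t$,
and we test their loose edges directly against the rest of $\lambda_t$. Any other
crossing of the current pieces with the rest of $\lambda_t$ lies on a piece at
the child. Altogether, we test $O(\log^2n)$ edges against $O(\log n)$ segments
each.
\end{proof}

\subsection{Reducing a Set of Sources}

Our next goal is a search structure for an arbitrary set of sources.

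\begin{lemma}\label{lem:locator}
Fix $\delta>0$. For every nonempty $X\subseteq V$, there is a binary tree with
$O(|X|^{1+\delta})$ nodes and depth $O(\log n)$, called a \emph{locator}, whose
inner nodes hold fences and whose leaves hold subsets of $X$ of size $O(1)$. It
has the following property. Let $t\in V$ be a query vertex with $X\reach t$.
Descend from the root, taking the child $\omega(\gamma,t)$ at a fence $\gamma$,
or any child if $t$ lies on $\gamma$. Then the set at the resulting leaf reaches
$t$.
\end{lemma}

We may drop the dummies from $X$, and we may repeatedly drop a vertex that is
reached by another vertex of $X$. Thus, we assume that no vertex of $X$ reaches
another one. A single node of the locator is provided by the next lemma.

\begin{lemma}\label{lem:split}
For each $\eta\in(0,1/12]$, there is a $k_0$ such that the following holds if
$k=|X|\ge k_0$. There are a fence $\gamma$, of size bounded in terms of $\eta$,
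and sets $X^0,X^1\subseteq X$ such that
\begin{enumerate}[(i)]
\item $1\le|X^0|,|X^1|\le3k/4$ and $|X^0|+|X^1|\le(1+\eta)k$; and
\item if $X\reach t$, then $X^0\cap X^1\reach t$, or $t$ is not on $\gamma$ and
$X^{\omega(\gamma,t)}\reach t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:locator}]
Choose $\eta$ with $(1+\eta)(3/4)^\delta\le1$, and apply Lemma~\ref{lem:split}
recursively until fewer than $k_0$ vertices remain. Since
$|X^0|^{1+\delta}+|X^1|^{1+\delta}\le(1+\eta)k(3k/4)^\delta\le k^{1+\delta}$,
there are at most $|X|^{1+\delta}$ leaves.
\end{proof}

It remains to prove Lemma~\ref{lem:split}. We look for a short balanced cycle in
a Voronoi diagram of a sample, as in~\cite{MP,PLW}. Our curves may cross each
other, however, so a planar cycle separator theorem does not apply directly.

\paragraph*{Taking a Sample.}
Let $\eps\le1/100$ be a constant that depends on $\eta$, and let $k_0\ge1/\eps$.
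For $u\in P$, set $I(u)=\{x\in X\mid x\reach u\}$, and let
\[
 U=\{u\in P\mid |I(u)|\le\eps k\}.
\]
The set $U$ contains $X$ and the dummies. Every walk that ends in $U$ lies
entirely in $U$.

We apply Lemma~\ref{lem:vc}(i) to $G$ and to $G[U]$. By (T2), there is a nonempty
set $Y\subseteq X$ of size $O(\eps^{-1}\log\eps^{-1})$ that is an $\eps$-net both
for the sets $I(u)$ and for the sets
$\{x\in X\mid x\text{ hits }\tau\text{ in }G[U]\}$. For $k_0$ large enough, we
have $|Y|\le\eta k/2$. Let $X'=X\setminus Y$, let $Y^+$ consist of $Y$ and the
dummies, and let $Z$ be the set of vertices in $U$ that are reachable from $Y^+$.
No disk of a vertex in $Z$ contains a vertex of $X'$.

For $z\in\R^2$, set $\theta(z)=\min_{p\in Z}\pow_p(z)$, and define the
\emph{conflict set}
\[
 K(z)=\{x\in X\mid x\reach u\text{ for some }u\in U\text{ with }
 \pow_u(z)\le\theta(z)\}.
\]
No vertex of $Y$ hits $(z,\theta(z))$ in $G[U]$, so at most $\eps k$ vertices of
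$X$ do. At most three vertices $u\in U$ have $\pow_u(z)=\theta(z)$, and each has
$|I(u)|\le\eps k$. Therefore,
\begin{equation}\label{eq:conflict}
 |K(z)|\le4\eps k\qquad\text{for all }z\in\R^2.
\end{equation}

\paragraph*{Coloring the Power Diagram.}
The \emph{face} of $p\in Z$ is the convex set $\{z\mid\pow_p(z)=\theta(z)\}$. The
nonempty faces form the power diagram of $Z$, and we identify them with their
vertices $p$. We call the vertices of the diagram \emph{corners}. By general
position, exactly three faces meet at each corner. There are three unbounded
edges. They separate the faces of the dummies.

\begin{claim}\label{cl:color}
The faces can be colored with the elements of $Y^+$ such that each color class is
connected in the dual graph, and each face is reachable in $G$ from its color.
\end{claim}
\begin{proof}
Let $a\in Y^+$ lie in the face $p$. Then $\pow_p(a)\le\pow_a(a)<0$, so
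$p\reach a$. Some element of $Y^+$ reaches $p$, and it must be $a$. We give $p$
the color $a$. Then we apply the following rule as long as possible: if a colored
face $p$ is adjacent to an uncolored face $q$ and $p\reach q$, then $q$ gets the
color of $p$.

Suppose that uncolored faces remain. Choose an uncolored $q$ that reaches every
uncolored $q'$ with $q'\reach q$. Follow a path in $G$ from $Y^+$ to $q$, and
then a segment from $q$ to an interior point $z$ of its face. All vertices of the
path are in $Z$. We claim that every face $p$ on this curve reaches $q$. If $p$
meets an edge $uv$ of the path, then $\pow_p\le\pow_u$ holds somewhere on $uv$,
and hence at $u$ or at $v$. Thus, $D(p)$ contains $u$ or $v$. If $p\ne q$ meets
$qz$, then $\pow_p\le\pow_q$ holds somewhere on $qz$ but not at $z$. Thus, it
holds at $q$, and $q\in D(p)$.

The curve starts in a colored face and ends in an uncolored one. Hence, it meets
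a colored face $p$ and an adjacent uncolored face $q'$. Both reach $q$, so
$p\reach q\reach q'$, and the rule still applies. This is a contradiction.
\end{proof}

Let $M$ be the multigraph on $Y^+$ that has, for each edge $e$ of the diagram, an
edge between the colors of its two faces. We allow loops, and we call this edge
$e$ as well. By Claim~\ref{cl:color}, $M$ is planar. By (T4), it has a tree
decomposition whose bags have size at most $h$, where $3\le h=O(\sqrt{|Y|})$.
Since $h\eps=O(\sqrt{\eps\log\eps^{-1}})$, we can fix $\eps$ such that
$8h\eps\le\eta/2$.

Let $e$ separate the faces $p$ and $p'$. We choose a point $z_e\in e$ such that
$pz_e$ and $p'z_e$ avoid $X'$. If $e$ is unbounded, we choose $z_e$ beyond the
side $pp'$ of the dummy triangle. Let $\pi_p$ be the canonical path from the
color of $p$ to the representative of $p$, followed by the segment to $p$. The
\emph{wall} of $e$ consists of $\pi_p$, $pz_e$, $z_ep'$, and $\pi_{p'}$. It joins
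the two ends of $e$ in $M$. No wall contains a vertex of $X'$, since $\pi_p$ is
covered by disks of $Z$.

A set $E$ of edges of $M$ is \emph{even} if all its degrees are even. It is
\emph{short} if it is even and $|E|\le2h$. The walls of a short set $E$ form a
fence $\gamma_E$.

\paragraph*{Finding a Balanced Fence.}

\begin{claim}\label{cl:balanced}
There is a short set $E$ such that $\omega(\gamma_E,\cdot)$ takes each of its two
values on at most $2|X'|/3$ vertices of $X'$.
\end{claim}
\begin{proof}
Suppose not. Then, for each short $E$, more than two thirds of the vertices in
$X'$ have the same value, which we call $\mu(E)$. We add edge sets modulo $2$. If
$E$, $E'$, and $E+E'$ are short, then some vertex of $X'$ belongs to all three
majorities. Thus,
\begin{equation}\label{eq:additive}
 \mu(E+E')=\mu(E)+\mu(E').
\end{equation}

We first construct a function $f$ from the edges of $M$ to $\mathbb Z_2$ such
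that $f(E):=\sum_{e\in E}f(e)$ equals $\mu(E)$ for every even set $E$ that has at
most $h$ edges and lies within one bag. For a bag $W$, fix a spanning forest of
$M[W]$. Let $f_W$ be $0$ on the forest. For any other edge $e$ of $M[W]$, let
$f_W(e)$ be the value of $\mu$ on the fundamental cycle of $e$. An even set $E$
of at most $h$ edges in $M[W]$ is the sum of the fundamental cycles of its
non-forest edges. All partial sums are short, so $f_W(E)=\mu(E)$
by~\eqref{eq:additive}.

Now we process the bags from the root downward. Let $W'$ be a child of $W$. The
function $f_W+f_{W'}$ sums to zero along every cycle of $M[W\cap W']$, including
loops and pairs of parallel edges. Hence, there is a function
$g\colon W\cap W'\to\mathbb Z_2$ with $f_W(e)+f_{W'}(e)=g(a)+g(b)$ for each edge
$e=ab$ of $M[W\cap W']$. We extend $g$ by zero, and we add $g(a)+g(b)$ to
$f_{W'}(e)$ for every edge $e=ab$ of $M[W']$. This changes no sum over an even
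set, and afterward $f_W$ and $f_{W'}$ agree on their common edges. The bags that
contain both ends of an edge form a subtree. Thus, the functions $f_W$ combine to
the desired $f$.

For a corner $z$, let $E_z$ consist of the three edges at $z$, and let $E_\infty$
consist of the three unbounded edges. Each of these sets is a closed walk of
length three in $M$, so it is even and lies within a bag. A bounded edge has two
corners and an unbounded edge has one, so $E_\infty=\sum_zE_z$. It follows that
\begin{equation}\label{eq:sum}
 \mu(E_\infty)=f(E_\infty)=\sum_zf(E_z)=\sum_z\mu(E_z).
\end{equation}

In the fences of these sets, each curve $\pi_p$ occurs twice, so only a hexagon
contributes to $\omega$. For $E_\infty$, this hexagon is the sum of the dummy
triangle and three triangles outside it. Hence, $\mu(E_\infty)=1$.

For $E_z$, the hexagon is the sum of the six triangles $pz_ez$, where $e\in E_z$
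and $p$ is a face at $e$. A vertex $x\in X'$ with $\omega(\gamma_{E_z},x)=1$ lies
in one of these closed triangles. Since $\pow_x(x)<0<\pow_p(x)$, we have
$\pow_x<\pow_p$ at one of the points $z_e$, $z$, $p$. In the first two cases, $x$
lies in $K(z_e)$ or in $K(z)$. In the third case, $x\reach p$, and so
$x\in K(z)$. By~\eqref{eq:conflict}, there are at most $16\eps k<|X'|/3$ such
vertices $x$. Thus, $\mu(E_z)=0$ for every corner $z$, which
contradicts~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Take $E$ from Claim~\ref{cl:balanced}. Since $h$ is constant, it can be found by
exhaustive search. Let $\gamma=\gamma_E$, and for $b\in\{0,1\}$, let
\[
 X^b=Y\cup\bigcup_{e\in E}K(z_e)\cup\{x\in X'\mid\omega(\gamma,x)=b\}.
\]
The first two terms have at most $\eta k/2+8h\eps k\le\eta k$ elements. This
gives (i).

For (ii), let $x\in X$ reach $t$. If $Y\reach t$, we are done. Otherwise,
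$x\in X'$, and $Y$ misses $I(t)$, so $t\in U$. A path from $x$ to $t$ in $G$ is
then a route to $(t,0)$ in $G[U]$. If it avoids $\gamma$, then $t$ is not on
$\gamma$, and $\omega(\gamma,t)=\omega(\gamma,x)$, as required. So suppose that
it meets the wall of some $e\in E$. The common point lies on a route in $G[U]$
from some $a\in Y^+$ to $(z_e,\theta)$, for every $\theta>\theta(z_e)$. Since $a$
does not reach $t$, Lemma~\ref{lem:cross} shows that $x$ hits all these targets
in $G[U]$. Hence, $x\in K(z_e)\subseteq X^0\cap X^1$.
\end{proof}

\subsection{Putting It Together}

A locator for every set of reachable portals would take too much space. We save a
polynomial factor by sharing the common parts of similar sets. Orderings as in
(T3) have been used for balls in graphs by Ducoffe, Habib, and
Viennot~\cite{DHV}.

\begin{lemma}\label{lem:compress}
Let $B\subseteq V$, and let $\X$ be a family of $N$ distinct sets of the form
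$\{y\in B\mid x\reach y\}$. There are subsets of $B$ with total size
$O(|B|N^{7/8})$ such that every set in $\X$ is the union of two of them.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:vc}(ii), we can order $\X$ as in (T3). We cut this order into
$O(N^{7/8})$ runs of length at most $\lceil N^{1/8}\rceil$. The \emph{core} of a
run is the intersection of its sets, and the \emph{remainder} of a set is its
part outside the core. Each $y\in B$ lies in $O(N^{7/8})$ cores. It lies in a
remainder only if some but not all sets of the run contain it. There are
$O(N^{3/4})$ such runs, so $y$ lies in $O(N^{7/8})$ remainders.
\end{proof}

\paragraph*{Preprocessing and Space Requirement.}
Let $\delta=1/40$. Set $j_0=0$ and
$j_{i+1}=\min\{J,\,j_i+\lceil\delta\log_2m_{j_i}\rceil\}$. Until $J$ is reached,
each step multiplies $\log m_{j_i}$ by at most $1-\delta$, so there are
$O(\log\log n)$ steps. A \emph{block} is the part of $T$ between a node of
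$F_{j_i}$ and its descendants in $F_{j_{i+1}}$, inclusive. Write $m=m_{j_i}$. By
Lemma~\ref{lem:tree}, there are $O(n/m)$ blocks for this $i$. Each has
$O(m^\delta)$ nodes, and each node has $O(\sqrt m)$ portals.

Fix a block and a node $u$ in it. The \emph{sources} of $u$ are the portals in
$B_w$, for all nodes $w$ of the block, and the members of the chains created at
inner nodes of the block in the subtree of $u$. For a source $x$, let
$X(x,u)=\{y\in B_u\mid x\reach y\}$. Along a chain, these sets are nested, so a
chain gives at most $|B_u|+1$ different ones. Hence, $u$ has
$O(m^{1/2+\delta})$ distinct sets $X(x,u)$. We apply Lemma~\ref{lem:compress} to
them, and we build a locator for each resulting nonempty set. The number of
locator nodes in the block is
\[
 O\bigl(m^\delta\cdot m^{1/2}\cdot m^{(1/2+\delta)7/8}\cdot m^{\delta/2}\bigr)
 =O\bigl(m^{15/16+19\delta/8}\bigr)=O(m).
\]
Thus, we have $O(n\log\log n)$ fences in total. We store them with
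Lemma~\ref{lem:side}, in $O(n\log^5n)$ space.

Each source $x$ of $u$ keeps pointers to its two locators. If $x$ is a portal, it
also keeps $\hi_c(x)$ for all chains $c$ of $u$. For the portals, this takes
$O(m^{1/2+2\delta}\log n)=O(m\log n)$ space per block. A chain member is a source
of only $O(\log n)$ nodes.

Finally, let $v\in V$ lie in the region of the leaf $w$. We store $\hi_c(v)$ and
$\lo_c(v)$ for all chains $c$ of $w$. For each vertex in $B_w\cup(V\cap R_w)$, we
store whether it reaches $v$ and whether $v$ reaches it. This takes $O(\log^3n)$
words per vertex. Altogether, $S(n)=O(n\log^5n)$.

\paragraph*{Query Algorithm.}
Let $s,t\in V$. If they lie in the same leaf, we look up the answer. Otherwise,
consider the path in $T$ from the leaf of $s$ to the leaf of $t$, without its
highest node. Let $u_1,\dots,u_d$ list, in this order, its two leaves, the two
children $u_g,u_{g+1}$ of the omitted node, and all its block roots. Then
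$d=O(\log\log n)$, and any two consecutive nodes lie in a common block.

For a source $x$ of $u$, let $\step(x,u)$ be the union of the sets that the two
locators of $X(x,u)$ return for $t$. It consists of $O(1)$ portals of $X(x,u)$,
and it is found in $O(\log^4n)$ time. If $X(x,u)\reach t$, then
$\step(x,u)\reach t$. We compute candidate sets $S_l\subseteq B_{u_l}$ as
follows.
\begin{enumerate}
\item Perform the chain test for $s$ and $t$ with every chain of $u_g$. These are
chains of both leaves.
\item Let $S_1=\{y\in B_{u_1}\mid s\reach y\}$.
\item For $l=2,\dots,g$, let $S_l$ be the union of the sets $\step(x,u_l)$. Here,
$x$ ranges over $S_{l-1}$ and over the vertices $\hi_c(s)$, for the chains $c$ of
$u_{l-1}$ that are not chains of $u_l$.
\item For $l=g+1,\dots,d$, perform the chain test for each $x\in S_{l-1}$ and $t$
with every chain of $u_l$. Then let $S_l=\bigcup_{x\in S_{l-1}}\step(x,u_l)$.
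\item Return YES if a chain test has succeeded or if $S_d\reach t$. Otherwise,
return NO.
\end{enumerate}
We start with $O(\log^2n)$ candidates, and the chains add $O(\log n)$ sources.
Each round multiplies the number of candidates by at most a constant. Hence,
$|S_l|\le2^{O(d)}\log^2n=\log^{O(1)}n$, and the bound on the query time follows.

All candidates are reachable from $s$, so the answer YES is always correct.
Conversely, suppose that $s\reach t$ and that all chain tests fail. Call
$x\in V$ \emph{good} if $s\reach x\reach t$. By Step~1, $C_{u_g}$ has no good
vertex.

We claim that $S_l$ or $C_{u_l}$ contains a good vertex, for each $l\le g$. Note
that $t\notin A_{u_l}$ for these $l$. For $l=1$, the claim is the separation
property for a path from $s$ to $t$. Now let $l>1$, and suppose that $C_{u_l}$
has no good vertex. If a chain $c$ has a good member, then $\hi_c(s)$ is good.
Thus, by induction, Step~3 considers a good source $x$. Its body meets $R_{u_l}$.
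By the separation property, a path from $x$ to $t$ contains a vertex of
$B_{u_l}\cup C_{u_l}$. This vertex is good, so it lies in $B_{u_l}$. Hence,
$X(x,u_l)\reach t$, and $S_l$ has a good vertex.

In particular, $S_g$ has a good vertex. Let $l>g$, and let $x\in S_{l-1}$ be
good. Then $x\notin A_{u_l}$, because $x$ was cut at a proper ancestor of $u_l$.
The body of $t$ meets $R_{u_l}$, so a path from $x$ to $t$ contains a vertex of
$B_{u_l}\cup C_{u_l}$. Since the chain tests fail, this vertex is in $B_{u_l}$,
and again $S_l$ has a good vertex. Thus, $S_d\reach t$, and we return YES. This
completes the proof of Theorem~\ref{thm:main}.

\section{Reachability Oracles with Constant Query Time}\label{sec:const}

We now improve the space bound for constant query time.

\begin{theorem}\label{thm:const}
Fix $\eps\in(0,1/2)$. Every transmission graph on $n$ points in the plane has a
reachability oracle with $S(n)=O(n^{4/3+\eps})$ and $Q(n)=O(\log(1/\eps))$.
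\end{theorem}

The regions and the query algorithm follow An et al.~\cite{AKMR}, and we include
them for completeness. The new ingredient is Lemma~\ref{lem:patterns}.

\paragraph*{Choosing the Regions.}
A \emph{ring} is a square of a quadtree, possibly with one smaller square of the
quadtree removed. A square of side $\ell$ is \emph{$m$-bad} if its boundary meets
more than $\sqrt m$ disks of radius less than $\ell/\sqrt m$. An \emph{$m$-ring}
is a ring that contains at most $m$ vertices and whose defining squares are not
$m$-bad.

\begin{lemma}[cf.~\cite{AKMR}]\label{lem:rings}
Let $L$ be a constant and $n\ge m_1\ge\dots\ge m_L\ge1$. There are $L$ partitions
of a square around $P$, each refining the previous one, such that the $i$th
partition consists of $O(n/m_i)$ many $m_i$-rings.
\end{lemma}
\begin{proof}
Scale the input so that all disks lie in $(0,1)^2$. Take the quadtree with root
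$[-1,1)^2+\xi$, where $\xi$ is uniform in $[0,1]^2$. A disk of radius $r<\ell$
meets the boundary of $O(r/\ell)$ squares of side $\ell$ in expectation. The sum
over all sides $\ell>r\sqrt m$ is $O(1/\sqrt m)$. Thus, the expected number of
$m$-bad squares is $O(n/m)$. Fix a $\xi$ for which this bound holds for all
$m_i$. Working upward, call a square \emph{$m$-heavy} if it has more than $m$
vertices outside its $m$-heavy proper subsquares. There are at most $n/m$ such
squares.

Let $\mathcal S_i$ contain the root and, for all $j\le i$, the $m_j$-heavy
squares, the $m_j$-bad squares, and the parents of the latter. Close
$\mathcal S_i$ under lowest common ancestors. Then $|\mathcal S_i|=O(n/m_i)$.
Each square $\sigma\notin\mathcal S_i$ whose parent is in $\mathcal S_i$ contains
at most one maximal square of $\mathcal S_i$. We remove it from $\sigma$, and the
resulting rings partition the root. They are $m_i$-rings, because
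$\sigma\notin\mathcal S_i$ and because the parent of the removed square is not in
$\mathcal S_i$. The partitions are nested, since
$\mathcal S_i\subseteq\mathcal S_{i+1}$.
\end{proof}

A vertex is \emph{large} for a ring if its disk meets the boundary of a defining
square and its radius is at least the side of this square. By
Lemma~\ref{lem:chains}, the large vertices form $O(1)$ chains.

\paragraph*{Counting the Reachable Sets.}

\begin{lemma}\label{lem:patterns}
Let $R$ be an $m$-ring, and let $G'$ be an induced subgraph of $G$ that has no
large vertex for $R$. As $s$ ranges over $G'$, there are $O(m^{3/2}\log n)$
distinct sets $\{t\in R\mid s\reach t\text{ in }G'\}$.
\end{lemma}

We need a variant of Pajor's form~\cite{Paj} of the Sauer--Shelah lemma. Let
$(Z_i)_{i\in I}$ be a finite system of sets. We call $J\subseteq I$ an
\emph{antichain} if $Z_i\not\subseteq Z_j$ for all distinct $i,j\in J$.

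\begin{lemma}\label{lem:pajor}
Let $\F$ be a family of subsets of $I$. The number of distinct unions
$\bigcup_{i\in F}Z_i$ with $F\in\F$ is at most the number of antichains that $\F$
shatters.
\end{lemma}
\begin{proof}
We use induction on $|I|$. The statement is clear if $I$ or $\F$ is empty.
Otherwise, pick $i$ such that $Z_i$ is maximal under inclusion, and let
$I'=\{j\mid Z_j\not\subseteq Z_i\}$. Consider the family
$\F_0=\{F\in\F\mid i\notin F\}$ on $I\setminus\{i\}$ and the family
$\F_1=\{F\cap I'\mid i\in F\in\F\}$ on $I'$. If $i\in F$, then the union for $F$
is determined by the union for $F\cap I'$. Thus, $\F$ has at most as many unions
as $\F_0$ and $\F_1$ together.

An antichain $J$ that is shattered by $\F_0$ or by $\F_1$ is shattered by $\F$,
and it does not contain $i$. If $J$ is shattered by both, then $\F$ also shatters
$J\cup\{i\}$. This is an antichain, because $J\subseteq I'$ and $Z_i$ is maximal.
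Hence, $\F$ shatters at least as many antichains as $\F_0$ and $\F_1$ together.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:patterns}]
We work in $G'$. A vertex is \emph{near} if its disk meets the closure
$\overline R$, and \emph{far} otherwise. The disk of a near vertex outside $R$
meets the boundary of a defining square. If this square has side $\ell$, then at
most $\sqrt m$ of these disks have radius below $\ell/\sqrt m$. The others have
radius in $[\ell/\sqrt m,\ell)$, and on level $i$ they belong to $O(\ell/2^i)$
clusters. Hence, we can partition the near vertices outside $R$ into $O(\sqrt m)$
cliques. Each is a single vertex or a subset of a cluster, and these clusters
have $O(\log n)$ levels. In particular, the near sources give only $O(m)$
different sets.

We partition $\R^2\setminus\overline R$ into $O(1)$ convex sets. The nonempty
intersections of the cliques with these sets are called \emph{groups}. There are
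$k=O(\sqrt m)$ groups, and an edge within a group avoids $\overline R$. For a far
source $s$, let $F(s)$ be the set of groups that $s$ reaches by a path in which
all vertices but the last are far. On a path from $s$ into $R$, the first near
vertex lies in the disk of a far vertex, so it belongs to a group. Thus, if $Z_K$
denotes the set of vertices reachable from the group $K$, then the union of the
$Z_K$ with $K\in F(s)$ determines what $s$ reaches in $R$. By
Lemma~\ref{lem:pajor}, it suffices to count the antichains that are shattered by
the sets $F(s)$. In an antichain, no group reaches another one.

Fix a vertex $x_K$ in each group $K$. The \emph{anchor} of $K$ is a shortest
segment $x_Kz_K$ from $x_K$ to $\overline R$. A group $K'\ne K$ \emph{obstructs}
$K$ if an edge within $K'$ meets this anchor. If $K'$ has level $i$, then the
common point is within distance $3\cdot2^i$ of $\overline R$. Since the anchor is
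a shortest segment, the point is also within this distance of $z_K$. Hence, $K$
is obstructed by $O(1)$ groups per level, and by $O(\log n)$ groups in total.

We show that no antichain of five groups is shattered, and that in every
shattered antichain of four groups, one group obstructs another. This leaves
$O(k^3\log n)$ shattered antichains, as desired. We will use that intersecting
segments $uv$ and $u'v'$ satisfy
\begin{equation}\label{eq:quad}
 |uv'|+|u'v|\le|uv|+|u'v'|.
\end{equation}

Let $K_1,K_2,\dots$ be a shattered antichain, with anchors $x_iz_i$. For each
pair $i,j$, choose a far source $s_{ij}$ such that $F(s_{ij})$ contains $K_i$ and
$K_j$, but no other group of the antichain. Take a path from $s_{ij}$ through far
vertices to $K_i$, and extend it to $x_i$ by at most one edge within $K_i$. Do
the same for $K_j$. The two paths form a curve $\gamma_{ij}$ between $x_i$ and
$x_j$ that avoids $\overline R$.

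Suppose that the curves of two disjoint pairs intersect, say in an edge $uv$ of
the path from $s_{ij}$ to $x_i$ and an edge $u'v'$ of the path from $s_{ab}$ to
$x_a$. By~\eqref{eq:quad} and symmetry, we may assume that $v'\in D(u)$. If $u$
is far, then $K_a\in F(s_{ij})$. Otherwise, $u\in K_i$, and $K_i$ reaches $K_a$.
Both are impossible. Thus, disjoint pairs have disjoint curves, and (T1) rules
out five groups.

Finally, consider four groups none of which obstructs another. We add a fifth
point in the connected set $\overline R$, and we join each $x_a$ to it by the
anchor and a curve in $\overline R$. By (T1), some $\gamma_{ij}$ meets an anchor
$x_az_a$ with $a\ne i,j$, say in the edge $uv$. Since there is no obstruction,
$u$ is far. Hence, $|uz_a|>r_u\ge|uv|$, and \eqref{eq:quad} gives
$|x_av|<|x_az_a|\le r_{x_a}$. But then $K_a$ reaches $K_i$ or $K_j$, a
contradiction.
\end{proof}

\paragraph*{The Oracle.}
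Set $y_0=0$ and $y_i=\frac32y_{i-1}+\frac\eps2$, and let
$m_i=\max\{1,n^{2/3-y_i}\}$. Let $L=O(\log(1/\eps))$ be the first index with
$m_L=1$. The partitions from Lemma~\ref{lem:rings} form a tree of rings below the
bounding square. Each node $R$ of this tree gets an induced subgraph $G_R$ and a
set of \emph{proxies}. The root gets $G$, and all $n=m_0^{3/2}$ vertices are its
proxies.

Let $R$ be a ring with parent $R'$. We partition the vertices of $G_{R'}$ that
are large for $R$ into $O(1)$ chains, and we delete them to obtain $G_R$. The
proxies of $R$ are one source for each of the sets in Lemma~\ref{lem:patterns},
applied to $G_R$. For each proxy $s$ of $R'$, each vertex $t\in R$ of $G_{R'}$,
and each of the chains $c$, we store $\hi_c(s)$ and $\lo_c(t)$ with respect to
$G_{R'}$. If $s$ is in $G_R$, we also store the proxy of $R$ that reaches, in
$G_R$, the same vertices of $R$ as $s$. A ring of the last partition has at most
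one vertex, and there we store the answer for each proxy.

A query follows the rings that contain $t$. When it enters $R$, the current
source $s$ is a proxy of $R'$, and the question is whether $s\reach t$ in
$G_{R'}$. If one of the $O(1)$ chain tests succeeds, we return YES. Otherwise, no
path from $s$ to $t$ uses a deleted vertex. We then return NO if $s$ or $t$ was
deleted, and else we continue in $G_R$ with the stored proxy. This takes $O(L)$
time.

The tables for the $i$th partition have size
\[
 O\Bigl(n+\frac n{m_i}\,m_{i-1}^{3/2}\log n\Bigr)
 =O\bigl(n^{4/3+y_i-\frac32y_{i-1}}\log n\bigr)=O\bigl(n^{4/3+\eps}\bigr).
\]
Since $L$ is constant, Theorem~\ref{thm:const} follows.

\section{Conclusion}

Up to polylogarithmic factors, transmission graphs with arbitrary radii admit
reachability oracles with optimal space and optimal query time simultaneously. We
do not know whether the exact bounds for planar graphs, linear space and constant
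query time, can be achieved beyond $\Psi=\sqrt3$. A first step would be constant
query time with space $O(n^{1+\eps})$. It also remains open whether an oracle as
in Theorem~\ref{thm:main} can be built in near-linear time.

\end{document}
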